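\documentclass{llncs}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\usepackage{times}
\usepackage{a4wide}

\newcommand{\etal}{\emph{et~al.}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\let\doendproof\endproof
\renewcommand\endproof{~\hfill$\square$\doendproof}
\title{Minimum Colored Spanning Graphs by a Counting Argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem of connecting two overlapping point sets, one red and one blue, with as little ink as possible. Points in both sets are called purple, and a \emph{red-blue-purple spanning graph} (RBP spanning graph) is a graph in which each of the two sets induces a connected subgraph. Hurtado \etal\ used weighted matroid intersection to prove that a shortest such graph on $n$ points can be found in $O(n^6)$ time.

We give a short proof of this theorem from first principles. For each edge $e$, take the cheapest graph of a fixed size that connects the blue set and, once $e$ is added, also the red set. A count shows that these graphs, with and without $e$, are the nodes of a tree. The algorithm explores this tree by greedily adding and deleting single edges. It needs no augmenting paths, shortest path computations, or dual variables.
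\end{abstract}

\section{Introduction}

One way to show that some locations on a map form a set is to join them by a connected graph. For one set, a minimum spanning tree does this with the least ink. For two overlapping sets, an edge between two common points serves both but is drawn only once. It can therefore pay to use an edge that neither set would choose on its own. Hurtado \etal~\cite{hurtado} introduced this problem and showed that it can nevertheless be solved in polynomial time. In this paper we give an elementary explanation of that fact.

\smallskip\noindent
{\bf Problem statement.}
We are given $n\ge 1$ points in the plane, partitioned into red points $R$, blue points $B$, and purple points $P$. A graph on these points is an \emph{RBP spanning graph} if both $R\cup P$ and $B\cup P$ induce connected subgraphs, where an empty subgraph counts as connected. It is \emph{minimum} if its total edge length is as small as possible. As usual, lengths can be computed, added, and compared in constant time.

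\smallskip\noindent
{\bf Results and organization.}
We give a new proof of the main theorem of~\cite{hurtado}: for points in arbitrary position, a minimum RBP spanning graph can be found in $O(n^6)$ time. In Section~\ref{sec:properties} we attach a subproblem to every edge and show that the optimal solutions form a tree. This uses only the exchange of a single edge between two connected graphs, and the fact that a forest with $m$ edges and at most $m+1$ vertices is connected. In Section~\ref{sec:algorithm} we use the tree to pass from one optimal solution to any other, which gives the theorem. Neither section relies on a cited result. Section~\ref{sec:extensions} comments on the scope of the argument.

\smallskip\noindent
{\bf Related work.}
Hurtado \etal~\cite[Section~4]{hurtado} observe that the complements of RBP spanning graphs are the common independent sets of two matroids. They then invoke the weighted matroid intersection algorithm (see Edmonds~\cite{edmonds}, Lawler~\cite{lawler}, and Schrijver~\cite[Section~41.3]{schrijver}). Akitaya \etal~\cite{akitaya} run the same algorithm after a preprocessing step and obtain $O(n\log n+|P|^6)$ time. They also prove that the problem is NP-hard for three sets.

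In this approach, most of the work lies in the correctness of matroid intersection. The standard proof builds an exchange graph, characterizes optimality by the absence of negative cycles, and shows that all exchanges along a suitably chosen shortest path can be made at once. Frank's proof~\cite{frank} certifies optimality by a splitting of the weights instead. It must maintain that splitting, and it still needs a lemma on simultaneous exchanges. Our proof has none of these steps. Auction algorithms are also simple, but they either approximate the optimum (Huang and Kobayashi~\cite{huang}, Terao~\cite{terao}) or take time that depends on the size of the weights (Shigeno and Iwata~\cite{shigeno}). Oki's recent algorithm~\cite{oki} does not construct the exchange graph, but it uses that graph in the analysis and calls on strongly polynomial linear programming. The algorithm closest in form to ours is that of B\'erczi \etal~\cite{berczi}, which stores one best sequence of exchanges per element. Its correctness is proved by showing that it emulates a shortest path search in the exchange graph.

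Our ingredients have several precedents. Lemma~\ref{lem:exchange} is a special case of the symmetric exchange property of matroid bases (Brualdi~\cite{brualdi}). Lemma~\ref{lem:tree} is an analogue of the \emph{linkage} property of optimal bipartite matchings, due to Sturmfels and Zelevinsky~\cite{sturmfels}. Trees with one edge per element of a pair of matroids also occur in tropical geometry; see Ardila-Mantilla \etal~\cite{ardila} and Berget and Fink~\cite[Lemma~6.12]{berget}. Bounding the number of distinct optima by a rank is an idea used by Hassin~\cite{hassin} for cut problems. Our initial edges of cost zero resemble the artificial elements of Brezovec \etal~\cite{brezovec}. What we have not seen elsewhere is the direct counting proof of Lemma~\ref{lem:tree}, and its use as the entire correctness argument for an algorithm.

\section{Properties of cheapest candidates}\label{sec:properties}

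We want all graphs under comparison to have the same number of edges, so we allow padding. Let $E$ consist of two parallel copies of every segment between two input points, and two loops at every point. Let $w(e)$ be the length of $e$, which is zero for a loop. Put
\[
m=|E|=n(n+1) \qquad\text{and}\qquad k=2n-1 .
\]
We write $X+e$ for $X\cup\{e\}$ and $X-e$ for $X\setminus\{e\}$. The \emph{red graph} of a set $X\subseteq E$ has vertex set $R\cup P$ and contains the edges of $X$ with both ends in $R\cup P$. If it is connected, then $X$ is \emph{red-connected}. The same terms for blue refer to $B\cup P$. Define
\begin{align*}
\cB&=\{X\subseteq E \mid |X|=k \text{ and $X$ is blue-connected}\},\\
\cR&=\{Y\subseteq E \mid |Y|=k+1 \text{ and $Y$ is red-connected}\}.
\end{align*}
We call $X$ a \emph{candidate} for an edge $e$ if $X\in\cB$ and $X+e\in\cR$. Note that the sizes force $e\notin X$.

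Any RBP spanning graph $G$ yields, for any $e\in E$, a candidate for $e$ that is no longer than $G$. Indeed, take spanning trees of $R\cup P$ and $B\cup P$ in $G$. Their union has at most $2n-2$ segments. Represent each by a copy other than $e$, and fill up to $k$ edges with loops other than $e$, of which there are at least $2n-1$. In particular, every edge has a candidate. Conversely, a candidate for a loop is connected in both colors, so it becomes an RBP spanning graph when loops and duplicates are dropped. Hence \emph{it suffices to find a shortest candidate for one loop}.

\begin{lemma}\label{lem:exchange}
Let $A$ and $A'$ both belong to $\cR$, or both to $\cB$, and let $e\in A\setminus A'$. Then there is an edge $f\in A'\setminus A$ such that $A-e+f$ and $A'-f+e$ belong to that same family.
\end{lemma}
\begin{proof}
Connectivity, paths, and bridges refer to the graphs of the relevant color.

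Suppose that $A-e$ is disconnected. Then it has two components, each containing one end of $e$. A path in $A'$ between these ends has an edge $f$ that joins the two components. This edge is not in $A$, it reconnects $A-e$, and it lies on a cycle of $A'+e$, as required.

Suppose now that $A-e$ is connected, and let $d=|A\setminus A'|=|A'\setminus A|$. Since $A\cap A'$ arises from $A-e$ by deleting $d-1$ edges, it has at most $d$ components. Deleting $d$ bridges from $A'$ would leave $d+1$ components. Thus some $f\in A'\setminus A$ is not a bridge of $A'$, and both $A-e$ and $A'-f$ are connected.
\end{proof}

Fix a numbering $e_1,\dots,e_m$ of $E$ and any cost function $c\colon E\to\mathbb{R}$. Order the subsets $X\subseteq E$ by total cost, breaking ties by $\sum_{e_j\in X}2^j$. This is a total order $\prec$, and the words ``cheapest'' and ``min'' will refer to it. Let $X_e$ be the cheapest candidate for $e$, and let $Y_e=X_e+e$. Adding the same new edge to two sets does not change their order, so
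\begin{equation}\label{eq:min}
X_e=\min\{X\in\cB \mid X+e\in\cR\}
\qquad\text{and}\qquad
Y_e=\min\{Y\in\cR \mid Y-e\in\cB\}.
\end{equation}

Different edges may give the same set. Let $T$ be the bipartite graph whose \emph{lower nodes} are the distinct sets $X_e$, whose \emph{upper nodes} are the distinct sets $Y_e$, and which has one \emph{link} $X_eY_e$ for each $e\in E$.

\begin{lemma}\label{lem:tree}
The graph $T$ is a tree with at most $k+1$ lower nodes.
\end{lemma}
\begin{proof}
The link $X_eY_e$ is the only one between a node that avoids $e$ and a node that contains $e$, so it lies on no cycle. Thus $T$ is a forest with $m$ links. We show that it has at most $k+1$ lower nodes and at most $m-k$ upper nodes. It then has at most $m+1$ nodes in all, and must be connected.

\smallskip\noindent
\emph{Lower nodes.} List them as $X_{a_1}\prec\dots\prec X_{a_s}$. By the minimality of $X_{a_j}$ in~\eqref{eq:min},
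\begin{equation}\label{eq:lower}
X_{a_i}+a_j\notin\cR \qquad\text{whenever } i<j .
\end{equation}
We construct a set $Z\in\cR$ that contains the distinct edges $a_1,\dots,a_s$, which gives $s\le k+1$. Start with any $Z\in\cR$ and consider $i=s,\dots,1$ in turn. If $a_i\notin Z$, then Lemma~\ref{lem:exchange}, applied to $Y_{a_i}$ and $Z$, gives an edge $f$ such that $X_{a_i}+f$ and $Z-f+a_i$ are in $\cR$. By~\eqref{eq:lower}, $f$ is none of $a_{i+1},\dots,a_s$. Replacing $Z$ by $Z-f+a_i$ therefore brings in $a_i$ and keeps $a_{i+1},\dots,a_s$ in.

\smallskip\noindent
\emph{Upper nodes.} The argument is the mirror image. List them as $Y_{b_1}\prec\dots\prec Y_{b_t}$. By~\eqref{eq:min},
\begin{equation}\label{eq:upper}
Y_{b_i}-b_j\notin\cB \qquad\text{whenever } i<j .
\end{equation}
We construct a set $Z\in\cB$ that avoids $b_1,\dots,b_t$, which gives $t\le m-k$. Start with any $Z\in\cB$ and consider $i=t,\dots,1$ in turn. If $b_i\in Z$, then Lemma~\ref{lem:exchange}, applied to $Z$ and $X_{b_i}$, gives an edge $f$ such that $Z-b_i+f$ and $Y_{b_i}-f$ are in $\cB$, with $f\neq b_i$. By~\eqref{eq:upper}, $f$ is none of $b_{i+1},\dots,b_t$. Replacing $Z$ by $Z-b_i+f$ therefore takes out $b_i$ and keeps $b_{i+1},\dots,b_t$ out.
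\end{proof}

\section{General-case algorithm}\label{sec:algorithm}

Since $T$ is connected, one cheapest candidate leads to all the others. We explore $T$ with two operations, each of which turns a list of edge sets into a new list.
\begin{description}
\item[Grow.] The input is a list of members of $\cB$. For each $e\in E$, find the cheapest $X$ on the list with $X+e\in\cR$. If there is one, put $X+e$ on the new list.
\item[Shrink.] The input is a list of members of $\cR$. For each $e\in E$, find the cheapest $Y$ on the list with $Y-e\in\cB$. If there is one, put $Y-e$ on the new list.
\end{description}
A \emph{round} is Grow followed by Shrink. The lists may contain repetitions, and sets that are not nodes of $T$. These do no harm, and we never need to identify them.

\begin{lemma}\label{lem:explore}
Given a cost function, two edges $a,b\in E$, and the set $X_a$, we can compute $X_b$ in $O(n^5)$ time.
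\end{lemma}
\begin{proof}
Start with the list containing only $X_a$ and perform $k$ rounds. If $X_e$ is on the list, then by~\eqref{eq:min} Grow selects it for $e$ and outputs $Y_e$. Likewise, if $Y_e$ is on the list, then Shrink outputs $X_e$. So whenever a list contains a node of $T$, the next list contains all its neighbors. A round therefore retains every lower node on the list and adds all lower nodes two links away from it. By Lemma~\ref{lem:tree}, $T$ has a path from $X_a$ to $X_b$ with at most $k+1$ lower nodes, and hence with at most $2k$ links. Thus the final list contains $X_b$. We recognize it as the cheapest candidate for $b$ on that list.

It remains to perform each operation in $O(n^4)$ time. A list has at most $m=O(n^2)$ sets, each stored as a sorted array of $O(n)$ edge indices. Two sets can be compared in $O(n)$ time, so we can sort the list in $O(n^3\log n)$ time. We then scan it from the cheapest set on, and assign each set to all edges $e$ for which it qualifies and which have no set yet. These edges can be found in $O(n^2)$ time per set, as follows. For Grow, mark the edges of $X$ and label the components of its red graph; each test $X+e\in\cR$ then takes constant time. For Shrink, run one $O(n)$-time search of the blue graph of $Y-e$ for each of the $k+1$ edges $e\in Y$. Finally, writing the new list takes $O(n^3)$ time.
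\end{proof}

We still need a cheapest candidate to start from. We obtain one by making its edges free, and then restore their true lengths one at a time. This is possible because $X_e$ does not depend on the cost of $e$.

\begin{theorem}[Hurtado \etal~\cite{hurtado}]\label{thm:main}
For any $n$ red, blue, and purple points in the plane, one can find a minimum RBP spanning graph in $O(n^6)$ time.
\end{theorem}
\begin{proof}
Choose a loop $\ell$ and any candidate $D$ for it, for example by padding the union of a star on $R\cup P$ and a star on $B\cup P$. Number $E$ so that $D=\{e_1,\dots,e_k\}$ and $\ell=e_{k+1}$. For $1\le i\le k+1$, let $c_i$ be zero on the edges $e_j$ with $i\le j\le k$, and equal to $w$ on all other edges. In particular, $c_{k+1}=w$. Write $X^i_e$ for the cheapest candidate for $e$ under $c_i$.

Under $c_1$, the set $D$ has cost zero and wins every tie among sets of $k$ edges. As costs are nonnegative, $D=X^1_\ell$. For $i\le k$, the costs $c_i$ and $c_{i+1}$ agree on all edges other than $e_i$, and no candidate for $e_i$ contains $e_i$. Hence $X^i_{e_i}=X^{i+1}_{e_i}$. We can therefore compute
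\[
D=X^1_{\ell}\ \longrightarrow\ X^1_{e_1}=X^2_{e_1}\ \longrightarrow\ X^2_{e_2}=X^3_{e_2}\ \longrightarrow\ \cdots\ \longrightarrow\ X^k_{e_k}=X^{k+1}_{e_k}\ \longrightarrow\ X^{k+1}_{\ell},
\]
where each of the $k+1=2n$ arrows is one application of Lemma~\ref{lem:explore}. This takes $O(n^6)$ time. The last set is a shortest candidate for the loop $\ell$. Dropping its loops and duplicates leaves a minimum RBP spanning graph.
\end{proof}

\section{Extensions and Future Work}\label{sec:extensions}

{\bf Beyond the plane.}
The proof uses no geometry, so Theorem~\ref{thm:main} holds for arbitrary nonnegative weights on the pairs of points. In fact, apart from the running time, the computation of cheapest candidates uses only Lemma~\ref{lem:exchange}. It thus applies to the bases of any two matroids of ranks $k$ and $k+1$ on a common ground set, provided that every element has a candidate and a candidate for one element is known.

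\smallskip\noindent
{\bf Fewer rounds.}
We have aimed for a short proof and make no claim to the best running time, for which one should turn to the preprocessing of~\cite{akitaya} and to refined intersection algorithms such as~\cite{brezovec}. Our algorithm performs $O(n^2)$ rounds under $2n$ cost functions. We do not know whether the changes of cost are necessary: do polynomially many rounds suffice if one starts from an arbitrary candidate and uses the true lengths throughout?

\begin{thebibliography}{99}
\small

\bibitem{akitaya}
H.~A. Akitaya, M.~L\"offler, and C.~D. T\'oth.
Multi-colored spanning graphs.
arXiv:1608.07056, 2016.

\bibitem{ardila}
F.~Ardila-Mantilla, C.~Eur, and R.~Penaguiao.
The tropical critical points of an affine matroid.
arXiv:2212.08173, 2022.

\bibitem{berczi}
K.~B\'erczi, T.~Kir\'aly, Y.~Yamaguchi, and Y.~Yokoi.
Matroid intersection under restricted oracles.
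\emph{SIAM J. Discrete Math.}, 37(2):1311--1330, 2023.

\bibitem{berget}
A.~Berget and A.~Fink.
The external activity complex of a pair of matroids.
arXiv:2412.11759, 2024.

\bibitem{brezovec}
C.~Brezovec, G.~Cornu\'ejols, and F.~Glover.
Two algorithms for weighted matroid intersection.
\emph{Math. Programming}, 36:39--53, 1986.

\bibitem{brualdi}
R.~A. Brualdi.
Comments on bases in dependence structures.
\emph{Bull. Austral. Math. Soc.}, 1:161--167, 1969.

\bibitem{edmonds}
J.~Edmonds.
Matroid intersection.
\emph{Ann. Discrete Math.}, 4:39--49, 1979.

\bibitem{frank}
A.~Frank.
A weighted matroid intersection algorithm.
\emph{J. Algorithms}, 2:328--336, 1981.

\bibitem{hassin}
R.~Hassin.
Solution bases of multiterminal cut problems.
\emph{Math. Oper. Res.}, 13:535--542, 1988.

\bibitem{huang}
C.-C. Huang and Y.~Kobayashi.
Auction-based algorithms for matroid intersection: Near-linear query complexity and constant-pass semi-streaming.
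arXiv:2609.38685, 2026.

\bibitem{hurtado}
F.~Hurtado, M.~Korman, M.~van Kreveld, M.~L\"offler, V.~Sacrist\'an, A.~Shioura, R.~I. Silveira, B.~Speckmann, and T.~Tokuyama.
Colored spanning graphs for set visualization.
arXiv:1603.00580, 2016.

\bibitem{lawler}
E.~L. Lawler.
Matroid intersection algorithms.
\emph{Math. Programming}, 9:31--56, 1975.

\bibitem{oki}
T.~Oki.
Weighted matroid intersection under minimum rank oracle.
arXiv:2611.10701, 2026.

\bibitem{schrijver}
A.~Schrijver.
\emph{Combinatorial Optimization: Polyhedra and Efficiency}.
Springer, 2003.

\bibitem{shigeno}
M.~Shigeno and S.~Iwata.
Approximate-weight-splitting algorithm for a minimum common base of a pair of matroids.
\emph{RIMS K\^oky\^uroku}, 864, 1994.

\bibitem{sturmfels}
B.~Sturmfels and A.~Zelevinsky.
Maximal minors and their leading terms.
\emph{Adv. Math.}, 98:65--112, 1993.

\bibitem{terao}
T.~Terao.
A faster auction algorithm for weighted matroid intersection.
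arXiv:2610.00920, 2026.

\end{thebibliography}
\end{document}
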